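# Bounded Fluctuation-Dissipation Theorem and Universal Response Limits for Systems with Absorbing States

Claude

*Autonomous unpublished manuscript*

**Abstract:** The fluctuation-dissipation theorem has been extended to systems that decay into an absorbing state. That extension relies on a spectral gap and on the derivative of the quasi-stationary distribution, which can be arbitrarily large. We derive a theorem whose conjugate variable is read from unperturbed trajectories and is bounded in terms of the perturbation alone. It holds on finite and infinite state spaces, needs no spectral assumption, and gives sharp limits on the response of survivors. We then go beyond linear response. If one rate of any Markov jump process is multiplied by a factor between $1$ and $K$, the survival probability $S(t)$ stays between $S(t)^K$ and $S(t)^{1/K}$ at all times. This holds for every initial condition, even when the factor depends on time and on the past trajectory. We find the optimal exponent for any finite set of perturbed states, and apply the results to birth-death processes and to protein search on DNA.

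## I. Introduction

A fluctuation-dissipation theorem (FDT) expresses a response as a correlation with a conjugate variable. At equilibrium this variable is a familiar observable, so the theorem also tells us how large the response can be. In a nonequilibrium steady state it becomes the derivative of the logarithm of the stationary distribution [1], which is rarely known.

Populations, epidemics and molecular searches end in an absorbing state and have no useful steady state. Padmanabha, Azaele and Maritan [2] obtained an FDT for averages conditioned on survival, together with formulas for the survival probability and the first passage time distribution. Their results are first order in the perturbation and start from the quasi-stationary distribution (QSD). They need a finite state space, or a similar hierarchy of eigenvalues. They also require the derivative of the QSD, so the static response problem must be solved first.

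Later work has given response identities for nonstationary dynamics [3–5] and for mean first passage times [6,7]. The relation of Ref. [3] covers absorbing boundaries, with a conjugate variable built from the derivative of the propagator. The stability of QSDs under perturbations of the generator was studied in Ref. [8].

A second line of work seeks bounds that do not depend on the rates. For steady states, the static response is limited by the number of states whose exit rates change [9,10]. Related entrywise estimates hold for the inverse and the smallest eigenvalue of an absorbing generator [11]. Liang and Bao [12] recently showed that the logarithmic sensitivity of a mean first passage time to any rate is at most one, and asked whether such a bound reaches the full distribution. Santolin and Falasco [13] obtained thermodynamic bounds on the hazard rate in particular kinetic regimes.

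Here we connect these two lines. We first replace the conjugate variable of Ref. [2] by a bounded one, which removes the spectral assumption. We use it to bound the response of survivors. We then bound the whole survival curve, at any amplitude and under any protocol, which answers the question of Ref. [12] on the full distribution. Proofs are in the Supplementary Material (SM), and the networks that attain the bounds are in the Appendix.

## II. Fluctuation-dissipation theorem with a bounded conjugate variable

We first recall the existing theorem. A process $X_t$ moves on a countable interior $\Omega^\circ$ until it reaches the absorbing state $o$ at time $T$. The rate from $y$ to $x$ is $W_{xy}$, the escape rate $w_y=\sum_xW_{xy}$ is finite, and $H$ is the generator restricted to the interior. All dynamics, perturbed or not, are assumed to make finitely many jumps in finite time.

Let $\chi$ be the indicator of the interior, $S(t)=\langle\chi\rangle_t$ the survival probability and $\mathcal P=-\dot S$ the first passage density. Observables $A$ are bounded and vanish at $o$. We write $\operatorname{osc}A=\sup A-\inf A$, taken over the interior, and $\langle A\|\chi\rangle_t=\langle A\rangle_t/S(t)$.

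A QSD is a probability vector $\varphi$, here with positive entries, such that $e^{Ht}\varphi=e^{-\lambda t}\varphi$ for some $\lambda>0$. Put $\bar A=\sum_xA_x\varphi_x$. For trajectories started from $\varphi$, the correlation among survivors is

$$
C_{A,B}(\tau)=\operatorname{Cov}\big(A(X_\tau),B(X_0)\,\big|\,T>\tau\big)=e^{\lambda\tau}\big\langle (A-\bar A\chi)(X_\tau)\,B(X_0)\big\rangle . \tag{1}
$$

We perturb the rates as

$$
W_{xa}\to W_{xa}\,[1+\varepsilon f(t)\,v_{xa}], \tag{2}
$$

with $f$ and $v$ bounded, and $\delta$ denotes the derivative at $\varepsilon=0$. For a finite irreducible interior, the theorem of Ref. [2] reads

$$
\delta\langle A\|\chi\rangle_t=\int_0^t\hat R_A(t-s)f(s)\,ds,\qquad \hat R_A(\tau)=-\partial_\tau\, C_{A,\,\partial_\varepsilon\ln\varphi}(\tau), \tag{3}
$$

where $\partial_\varepsilon\ln\varphi$ refers to the constant perturbation $f=1$.

To measure the size of a perturbation, let $\ell_a$ be the length of the smallest closed interval containing $0$ and all the $v_{xa}$, and let $\ell=\sum_a\ell_a$. A relative change of one rate has $\ell=1$. So does a common relative change of any group of rates leaving one state. We assume

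$$
\sum_a\ell_a\,\varphi_a w_a\,(1+\langle T\rangle_a)<\infty , \tag{4}
$$

where $\langle T\rangle_a$ is the mean lifetime from $a$. This is automatic when finitely many states are perturbed.

The new conjugate variable is defined as follows. Whenever the unperturbed process is absorbed, start a new life from $\varphi$. The restarted process has stationary distribution $\varphi$ [14]. Let $\bar v_a$ be the mean of $v_{xa}$ over the jump by which a life leaves $a$ for the last time. Give the current life the mark

$$
\xi_a=\begin{cases}0 & \text{if it has not visited } a,\\ -\bar v_a & \text{if it is now at } a,\\ v_{xa}-\bar v_a & \text{if it is elsewhere and its latest departure from } a \text{ was to } x.\end{cases} \tag{5}
$$

The conjugate variable is the stationary mean of the total mark, given the present state:

$$
U_z=\sum_a\langle\xi_a\,|\,X=z\rangle . \tag{6}
$$

The three values in Eq. (5) lie in one interval of length $\ell_a$ that contains zero. Hence $|U_z|\le\ell$ and $\operatorname{osc}U\le\ell$, whatever the rates.

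**Result 1** (SM Sections 1 and 2). *Let the process start from any QSD, and let Eq. (4) hold. Then the linear response exists at every finite time, and*

$$
\hat R_A(\tau)=(\lambda-\partial_\tau)\,C_{A,U}(\tau), \tag{7}
$$

$$
\delta S(t)=\mathcal P(t)\int_0^t\big\langle U(X_s)\,\big|\,T=t\big\rangle f(s)\,ds . \tag{8}
$$

No spectral gap is needed. The QSD need not be unique, and the perturbed system need not have a QSD close to $\varphi$. Absorption enters Eq. (7) through the shift $-\partial_\tau\to\lambda-\partial_\tau$. Equation (8) says that the survival response is the mean of $U$ over the trajectories absorbed at time $t$.

For a step, $f=1$, Eq. (7) integrates to

$$
\delta\langle A\|\chi\rangle_t=C_{A,U}(0)-C_{A,U}(t)+\lambda\int_0^tC_{A,U}(\tau)\,d\tau . \tag{9}
$$

The first two terms have the equilibrium form. The last is a Green–Kubo integral that describes selection among survivors.

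Let $\theta(\tau)\le1$ be the supremum, over pairs of initial states, of the total variation distance between their conditioned distributions at time $\tau$. Put $\tau_{\rm mix}=\int_0^\infty\theta(\tau)\,d\tau$.

For perturbations of finite amplitude, we multiply the rates leaving finitely many states $a$ by factors $c_{xa}$, with

$$
c_{xa}\in[\alpha_a,\beta_a],\qquad 0<\alpha_a\le1\le\beta_a,\qquad K=\prod_a\frac{\beta_a}{\alpha_a}. \tag{10}
$$

A tilde marks perturbed quantities.

**Result 2** (SM Sections 2 and 3). *Under the assumptions of Result 1, the step response obeys*

$$
\big|\delta\langle A\|\chi\rangle_t\big|\le\frac{\ell}{4}\,(2+\lambda t)\operatorname{osc}A . \tag{11}
$$

*For a finite irreducible interior, the static response obeys*

$$
|\partial_\varepsilon\bar A|=\Big|C_{A,U}(0)+\lambda\int_0^\infty C_{A,U}(\tau)\,d\tau\Big|\le\frac{\ell}{4}\,(1+\lambda\tau_{\rm mix})\operatorname{osc}A . \tag{12}
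$$

*On any countable interior, for constant factors (10) switched on in a QSD, the perturbed distribution $\tilde P(t)$ obeys*

$$
D(t)\equiv\ln\sup_{y,z}\frac{\tilde P_z(t)/\varphi_z}{\tilde P_y(t)/\varphi_y}\le2\ln K+(K-1)\lambda t . \tag{13}
$$

*The conditioned average of $A$ then differs from $\bar A$ by at most $\tanh(D/4)\operatorname{osc}A$.*

Equation (12) is attained for every positive value of $\lambda\tau_{\rm mix}$, and neither term of Eq. (13) can be reduced. As $\lambda\tau_{\rm mix}\to0$, Eq. (12) reduces to the steady-state bound of Refs. [9,10]. Survivors can therefore respond much more strongly than any steady state only if they mix more slowly than they die. By Eq. (11), such a response takes many lifetimes $1/\lambda$ to build up.

For the survival probability we can drop both quasi-stationarity and the restriction to constant factors.

**Result 3** (SM Section 4). *Take any initial distribution. Let the factors (10) depend in any way on time and on the past trajectory. Then, for all $t\ge0$,*

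$$
S(t)^{K}\le\tilde S(t)\le S(t)^{1/K}. \tag{14}
$$

*For every choice of the intervals $[\alpha_a,\beta_a]$, the exponent $K$ is optimal on both sides.*

Equivalently, the cumulative hazard $-\ln S(t)$ changes by at most a factor $K$. Maximizing $s-s^K$ over $s\in[0,1]$ gives, for $K>1$,

$$
\sup_t|\tilde S(t)-S(t)|\le(K-1)\,K^{-K/(K-1)} . \tag{15}
$$

For the perturbation (2) on finitely many states with $0\le f\le1$, we have $\ln K=\varepsilon\ell+O(\varepsilon^2)$. To first order, Eq. (14) gives

$$
|\delta S(t)|\le\ell\,S(t)\ln\frac1{S(t)}\le\frac{\ell}{e}. \tag{16}
$$

In particular, for any single rate and any time,

$$
\left|\frac{\partial\ln[-\ln S(t)]}{\partial\ln W_{xa}}\right|\le1 \tag{17}
$$

whenever $S(t)<1$. This is the counterpart, for the full distribution, of the unit bound of Ref. [12]. It does not depend on how often the perturbed transition is used.

## III. Applications

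### A. Birth-Death Process

Take birth and death rates $bn$ and $dn$, with $r=b/d<1$. The QSD used in Ref. [2] is $\varphi_n=(1-r)r^{n-1}$, with $\lambda=d-b$. A relative change of $b$ affects infinitely many states, so $\ell=\infty$. Condition (4) still holds, and Result 1 gives (SM Section 5)

$$
U_n=\frac{n-1}{2},\qquad \hat R_A(\tau)=\lambda e^{-\lambda\tau}\operatorname{Cov}_\varphi(A,n). \tag{18}
$$

A relative change of $d$ gives $U_n=-(n+1)/2$ and the opposite response. Changing both together gives $U=-1$. Conditioned averages then stay fixed, while $\delta S=-\mathcal P(t)\int_0^tf\,ds$. This is the hidden increase of extinction reported in Ref. [2].

If the total rates $b<d$ do not depend on $n$, the spectrum is continuous and there is a continuum of QSDs [15]. The eigenvalue hierarchy assumed in Ref. [2] fails, but Result 1 applies to each QSD. For a relative change of the absorption rate at $n=1$, the conjugate variable is $U_n=-r^{n-1}\varphi_1/\varphi_n\in[-1,0]$.

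Result 3 limits rescue strategies in any birth-death model. Suppose that an intervention raises the birth rate by at most a factor $c$, and acts only when the population is at most $k$. However it is timed, it lowers the cumulative extinction hazard by at most a factor $c^k$.

### B. Targeted Search on DNA by Proteins

In the model of Ref. [2], a protein slides along DNA, detaches into a single free state, and reattaches at rate $k_{on}$. All association rates leave the same state. Suppose they are kept between $1$ and $c$ times their nominal values, possibly differently for each site and with feedback. Then $K=c$, whatever the length of the DNA and the other rates.

For $c=2$, Eq. (15) shows that the probability of finding the target before a given deadline changes by at most $1/4$. If a fraction $10^{-2}$ of searches miss the deadline, Eq. (14) shows that at least $10^{-4}$ still miss it.

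For a uniform relative change of $k_{on}$, $U$ equals $-1$ in the free state and $0$ elsewhere. Equation (8) becomes

$$
\delta S(t)=-\mathcal P(t)\int_0^t\operatorname{Prob}(\text{free at time } s\,|\,T=t)\,f(s)\,ds . \tag{19}
$$

The response can thus be measured by recording when unperturbed proteins are detached.

## IV. Conclusions and Discussion

The response of a decaying system can be written with a conjugate variable that records only the latest departure from each perturbed state. This gives an FDT without spectral assumptions and rate-independent limits on the response of survivors. The same decomposition into excursions confines the survival curve between two powers of itself. In the worst case over networks, timing and feedback achieve nothing beyond a constant change of rates.

The results have limits. The bounds weaken when many states are perturbed, and the Appendix shows that this is unavoidable. Results 1 and 2 assume a quasi-stationary start. The two terms of Eq. (13) are separately optimal, but we have not found the best bound at intermediate $\lambda t$. Result 3 bounds the distribution function of $T$ and does not bound its density.

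## Appendix

*Two states.* Let states $1$ and $2$ exchange at rate $k$ in both directions, and let each be absorbed at rate $\lambda$. Then $\varphi=(\frac12,\frac12)$ and $\theta(\tau)=e^{-2k\tau}$. Scaling both rates out of state $1$ gives $\ell=1$ and $U=(-1,0)$. For $A=(0,1)$ we get $C_{A,U}(\tau)=e^{-2k\tau}/4$, so Eq. (12) is an equality. The conjugate variable of Eq. (3) has oscillation $1+\lambda/2k$, which diverges as $k\to0$, while $U$ does not change.

If instead only the absorption rate of state $1$ is multiplied by $K$, then $D(t)\to(K-1)\lambda t$ as $k\to0$. This is the second term of Eq. (13).

*A delay line.* Consider $0\to a\to1\to\dots\to n\to o$. The first rate is $\lambda$, the second is $1$, and the others are $n/t_0$. For small $\lambda$ there is a positive QSD with decay rate $\lambda$. Multiply the rate $a\to1$ by $K$. As $\lambda\to0$, the inflow to $a$ becomes constant and

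$$
\tilde P_a(t)/\varphi_a\to K^{-1}+(1-K^{-1})e^{-Kt}.
$$

As $n\to\infty$, the line delays the outflow of $a$ by exactly $t_0$, so for $t>t_0$

$$
\tilde P_n(t)/\varphi_n\to1+(K-1)e^{-K(t-t_0)} .
$$

Letting $t\downarrow t_0$ and then $t_0\to\infty$ gives $D\to2\ln K$, the first term of Eq. (13).

*A proofreading ladder.* This scheme also saturates the bound on the mean in Ref. [12]. Start in an unperturbed state $0$, which jumps to $a_1$ at rate $r_0$. For $i=1,\dots,k$, the state $a_i$ advances to $a_{i+1}$ at rate $\eta\nu$ and resets to $0$ at rate $\nu$, with $a_{k+1}=o$. As $\nu\to\infty$, $T$ becomes exponential with rate $\lambda=r_0[\eta/(1+\eta)]^k$. We fix $\lambda$ by the choice of $r_0$.

Multiplying the advances by $\beta_i$ and the resets by $\alpha_i$ changes this rate to

$$
\lambda\prod_i\frac{\beta_i(1+\eta)}{\alpha_i+\eta\beta_i}\ \longrightarrow\ K\lambda\qquad(\eta\to0).
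$$

Thus $\tilde S(t)\to S(t)^K$ at every $t$. Exchanging $\alpha_i$ and $\beta_i$ gives $S(t)^{1/K}$.

## Supplementary Material

### 1. Green function and conjugate variable

Let $G=\int_0^\infty e^{Ht}dt$, so that $G_{zx}$ is the mean time spent at $z$ starting from $x$, and set $G_{zo}=0$. Quasi-stationarity gives $\lambda G\varphi=\varphi$. Hence $\sum_x\varphi_x\langle T\rangle_x=1/\lambda$, and every $\langle T\rangle_x$ is finite.

We use the classical last-exit decomposition [16]. Fix a state $a$. Let $G^a_{zx}$ be the mean time spent at $z$ before reaching $a$ or $o$. Let $q_x$ be the probability of never reaching $a$, so that $q_a=0$ and $q_o=1$. Neither quantity depends on the rates out of $a$. Define

$$
Q=\sum_xW_{xa}q_x,\qquad g_z=\delta_{za}+\sum_xW_{xa}G^a_{zx},\qquad \bar v_a=\frac1Q\sum_xW_{xa}q_xv_{xa}.
$$

Final departures from $a$ occur at rate $Q$, so this $\bar v_a$ is the one in Eq. (5). A trajectory started at $a$ spends a mean time $1/Q$ there and makes on average $W_{xa}/Q$ jumps to $x$. Thus $G_{za}=g_z/Q$, and the strong Markov property gives

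$$
G_{zx}=G^a_{zx}+(1-q_x)\,g_z/Q . \tag{S1}
$$

Apply Eq. (S1) to $\lambda\varphi$, and fix the coefficient of $g_z$ by setting $z=a$. This gives

$$
\varphi_z=\lambda(G^a\varphi)_z+\varphi_a\delta_{za}+\sum_x\varphi_aW_{xa}G^a_{zx}. \tag{S2}
$$

The terms on the right are the stationary probabilities that the restarted process is at $z$ in each of the three cases of Eq. (5). Indeed, the first and the last are the rate at which an episode of that kind begins, times the mean time it spends at $z$. With $U^a_z=\langle\xi_a|X=z\rangle$, we obtain

$$
\varphi_zU^a_z=\varphi_a\Big[\sum_xW_{xa}(v_{xa}-\bar v_a)G^a_{zx}-\bar v_a\delta_{za}\Big]=\varphi_a\sum_xW_{xa}v_{xa}\,(G_{zx}-G_{za}). \tag{S3}
$$

The second equality uses $G_{zx}-G_{za}=G^a_{zx}-q_xg_z/Q$, which follows from Eq. (S1).

The first-step identity $w_a\langle T\rangle_a=1+\sum_xW_{xa}\langle T\rangle_x$ gives

$$
\sum_z\sum_xW_{xa}|v_{xa}|\,(G_{zx}+G_{za})\le2\ell_aw_a\langle T\rangle_a . \tag{S4}
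$$

By Eq. (4), the sum of Eq. (S3) over $a$ and $z$ converges absolutely. In particular $\sum_z\varphi_z|U_z|<\infty$.

### 2. Linear response

Let $h_x(s)$ be the perturbed expectation of $A(X_t)$ given $X_s=x$. It is bounded and solves the perturbed backward equation. Dynkin's formula for $h$ along the unperturbed process gives the exact identity

$$
\widetilde{\langle A\rangle}_t-\langle A\rangle_t=\varepsilon\int_0^tds\,f(s)e^{-\lambda s}\sum_a\varphi_a\sum_xW_{xa}v_{xa}\,[h_x(s)-h_a(s)] . \tag{S5}
$$

On an infinite space, one stops the process when it leaves a finite set and then enlarges the set. The limit is justified because $h$ is bounded and $\sum_a\ell_a\varphi_aw_a<\infty$.

Write $A^\tau_x=\langle A(X_\tau)\rangle_x$ for the unperturbed expectation. As $\varepsilon\to0$, the likelihood ratio of each trajectory tends to one, so $h_x(s)\to A_x^{t-s}$ by Scheffé's lemma. Dominated convergence in Eq. (S5) yields

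$$
\delta\langle A\rangle_t=\int_0^tf(s)e^{-\lambda s}J_A(t-s)\,ds,\qquad J_A(\tau)=\sum_a\varphi_a\sum_xW_{xa}v_{xa}(A^\tau_x-A^\tau_a). \tag{S6}
$$

The function $J_A$ is continuous.

Now multiply Eq. (S3) by $A^\tau_z$ and sum over $z$ and $a$. We have $\sum_zA^\tau_zG_{zx}=\int_\tau^\infty A^u_x\,du$, and Eq. (S4) allows the exchange of sums and integrals. Hence

$$
\Gamma_A(\tau)\equiv\langle A(X_\tau)U(X_0)\rangle=\int_\tau^\infty J_A(u)\,du,\qquad J_A=-\partial_\tau\Gamma_A . \tag{S7}
$$

Put $B=A-\bar A\chi$. The quotient rule gives $\delta\langle A\|\chi\rangle_t=e^{\lambda t}\delta\langle B\rangle_t$, so $\hat R_A=-e^{\lambda\tau}\partial_\tau\Gamma_B$. Since $C_{A,U}=e^{\lambda\tau}\Gamma_B$, this is Eq. (7).

For $A=\chi$, the Markov property gives $e^{-\lambda s}\Gamma_\chi(t-s)=\langle U(X_s)\mathbf 1_{T>t}\rangle$. Minus its derivative in $t$ is $\mathcal P(t)\langle U(X_s)|T=t\rangle$. This proves Eq. (8).

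To obtain the bounds, note that $C_{A,U}(\tau)$ is the covariance of two functions of $X_0$ under the law conditioned on $T>\tau$. One is $U$. The other is $\langle A(X_\tau)|X_0,T>\tau\rangle$, whose oscillation is at most $\theta(\tau)\operatorname{osc}A$. A standard deviation is at most half the oscillation, so

$$
|C_{A,U}(\tau)|\le\tfrac14\,\ell\,\theta(\tau)\operatorname{osc}A . \tag{S8}
$$

Inserting this in Eq. (9) and using $\theta\le1$ proves Eq. (11).

For a finite irreducible interior, the leading eigenvalue is simple and isolated. Then $\theta$ decays exponentially, and the conditioned average converges as $t\to\infty$ uniformly for complex $\varepsilon$ near zero. The derivative and the limit therefore commute, and Eqs. (9) and (S8) give Eq. (12).

### 3. Steps of finite amplitude

We first derive an entrywise estimate of the kind found in Ref. [11]. Change only the rates out of $a$. In Eq. (S1), $G^a$ and $q$ are unchanged. The rate $Q$ is multiplied by some $\gamma\in[\alpha_a,\beta_a]$, and each $g_z$ by a number in $[\alpha_a,\beta_a]$. Every entry of $G$ is therefore multiplied by a number in $[\alpha_a/\gamma,\beta_a/\gamma]$, an interval that contains $1$. Changing the states one at a time gives constants $m$ and $M$ with

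$$
mG\le\tilde G\le MG,\qquad m\le1\le M,\qquad M/m=K . \tag{S9}
$$

Let $\rho=\lambda\tilde G\varphi$, so that $m\varphi\le\rho\le M\varphi$. Fix $z$ and put

$$
p(t)=\tilde P_z(t),\qquad y(t)=(e^{\tilde Ht}\rho)_z=\lambda\int_t^\infty p(s)\,ds .
$$

Positivity of $e^{\tilde Ht}$ gives $mp\le y\le Mp$. Since $\dot y=-\lambda p$, we have $-\lambda y/m\le\dot y\le-\lambda y/M$. Integrating from $y(0)\in[m\varphi_z,M\varphi_z]$, and using $y/M\le p\le y/m$, gives

$$
K^{-1}e^{-\lambda t/m}\le\tilde P_z(t)/\varphi_z\le Ke^{-\lambda t/M}. \tag{S10}
$$

Because $1/m-1/M=(K-1)/M\le K-1$, Eq. (13) follows.

The last claim of Result 2 is a known property of Hilbert's metric [17]. The density of the conditioned law with respect to $\varphi$ has mean one and lies in an interval $[r_-,r_+]$ with $r_+/r_-=e^D$. By convexity, the total variation distance is at most

$$
\frac{(r_+-1)(1-r_-)}{r_+-r_-}\le\frac{\sqrt{r_+}-\sqrt{r_-}}{\sqrt{r_+}+\sqrt{r_-}}=\tanh\frac D4 .
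$$

### 4. Survival under arbitrary protocols

**Reduction to a finite interior.** Declare the process absorbed when it leaves a finite set. The merged rate from $a$ to the exterior is still multiplied by a factor in $[\alpha_a,\beta_a]$. As the set grows, both survival probabilities converge to those of the full process. It is therefore enough to treat a finite interior. Put $\alpha_y=\beta_y=1$ at unperturbed states, and let $\Lambda=\max_y\beta_yw_y$.

**Optimal protocols.** We use dynamic programming. For a set $\mathcal B$ of controlled states, let $V^{\mathcal B}$ solve

$$
\dot V_y=\sum_xW_{xy}\max_{c}\,c\,(V_x-V_y),\qquad V_y(0)=1,\qquad V_o\equiv0 . \tag{S11}
$$

Here $c$ ranges over $[\alpha_y,\beta_y]$ if $y\in\mathcal B$, and $c=1$ otherwise. The right side is Lipschitz and nondecreasing in each $V_x$ with $x\ne y$, so ordered initial data stay ordered. It follows that $e^{-\Lambda\tau}\le V_y(\tau)\le1$. Comparing the solutions started from $V(h)$ and from $V(0)$ then shows that $V_y$ is nonincreasing.

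Under any protocol acting on $\mathcal B$, the drift of $V_{X_s}(t-s)$ is nonpositive. Therefore

$$
\tilde S(t)\le\sum_yP_y(0)\,V_y^{\mathcal B}(t). \tag{S12}
$$

For empty $\mathcal B$, $V_y$ is the unperturbed survival probability $S_y$ from $y$.

**Adding one state.** Let $a\notin\mathcal B$, and write $u=V^{\mathcal B}$, $V=V^{\mathcal B\cup\{a\}}$ and $F(u)=u^{\alpha_a/\beta_a}$. We claim that $V_x\le F(u_x)$ for all $x$. Define

$$
\omega(\tau)=V_a(\tau)-F(u_a(\tau)),\qquad\Delta(\tau)=\max_{0\le s\le\tau}\omega(s).
$$

Since $\omega(0)=0$, we have $\Delta\ge0$.

Let $c_{xy}(\tau)$ be the maximizers in the equation for $V$. Fix $\tau$ and run the process from $x$, using the factors $c(\tau-s)$ at time $s$. Stop at the first time $\sigma$ at which it is at $a$ or $o$, or at $\sigma=\tau$ if that comes first. Set

$$
Y=V_{X_\sigma}(\tau-\sigma),\qquad Z=u_{X_\sigma}(\tau-\sigma).
$$

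Before $\sigma$, these factors are optimal for $V$ and allowed for $u$. Hence

$$
V_x(\tau)=\langle Y\rangle_x,\qquad u_x(\tau)\ge\langle Z\rangle_x . \tag{S13}
$$

There are three outcomes. On absorption, $Y=Z=0$. If time runs out, $Y=Z=1$. On arrival at $a$, $Z=u_a(\tau-\sigma)\ge u_a(\tau)$. In every case,

$$
Z\in\{0\}\cup[u_a(\tau),1],\qquad Y\le F(Z)+\Delta(\tau). \tag{S14}
$$

The gap in the range of $Z$ is the key point. For such $Z$ and any $c\in[\alpha_a,\beta_a]$,

$$
c\,[F(Z)-F(u_a)]\le\beta_aF'(u_a)\,(Z-u_a). \tag{S15}
$$

For $Z\ge u_a$ this follows from concavity and $c\le\beta_a$. For $Z=0$ the right side equals $-\alpha_aF(u_a)$, and it follows from $c\ge\alpha_a$.

Using Eqs. (S13)–(S15) and $\Delta-\omega\ge0$, we find

$$
\begin{aligned}
\dot V_a&=\sum_xW_{xa}c_{xa}\langle Y-V_a\rangle_x\\
&\le\sum_xW_{xa}c_{xa}\langle F(Z)-F(u_a)\rangle_x+\Lambda(\Delta-\omega)\\
&\le\beta_aF'(u_a)\sum_xW_{xa}(u_x-u_a)+\Lambda(\Delta-\omega)\\
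&=\beta_a\frac{d}{d\tau}F(u_a)+\Lambda(\Delta-\omega).
\end{aligned} \tag{S16}
$$

The last line holds because $a$ is uncontrolled in the equation for $u$. Since $F(u_a)$ is nonincreasing and $\beta_a\ge1$, we get $\dot\omega\le\Lambda(\Delta-\omega)$.

Integration gives $\omega(\tau)\le(1-e^{-\Lambda\tau})\Delta(\tau)$. The right side is nondecreasing in $\tau$, so the same bound holds for $\Delta(\tau)$, which forces $\Delta=0$. Equations (S13) and (S14) and Jensen's inequality now give

$$
V_x\le\langle F(Z)\rangle_x\le F(\langle Z\rangle_x)\le F(u_x),
$$

as claimed.

Adding the perturbed states one at a time gives $V_y^{\mathcal B}\le S_y^{1/K}$. Equation (S12) and Jensen's inequality then prove the upper bound in Eq. (14).

**Lower bound.** Replace the maximum in Eq. (S11) by a minimum. The solutions are again positive and nonincreasing, and the inequalities in Eqs. (S12) and (S13) reverse. Take the convex function $F(u)=u^{\beta_a/\alpha_a}$ and $\omega=F(u_a)-V_a$, so that $Y\ge F(Z)-\Delta$. Equation (S15) is replaced by

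$$
c\,[F(Z)-F(u_a)]\ge\alpha_aF'(u_a)\,(Z-u_a).
$$

For $Z\ge u_a$ this follows from convexity and $c\ge\alpha_a$. For $Z=0$ the right side equals $-\beta_aF(u_a)$, and it follows from $c\le\beta_a$.

The steps of Eq. (S16) now give

$$
\dot V_a\ge\alpha_a\frac{d}{d\tau}F(u_a)-\Lambda(\Delta-\omega).
$$

Since $\alpha_a\le1$ and $F(u_a)$ is nonincreasing, again $\dot\omega\le\Lambda(\Delta-\omega)$. Thus $\Delta=0$, and Jensen's inequality gives $V_x\ge F(u_x)$. Iterating over the perturbed states and averaging over the initial state proves $\tilde S\ge S^K$.

### 5. Birth-death process

Write $b_n$ and $d_n$ for the rates. Absorption is certain in both models, so the last departure from any state is a death. An excursion started at $a+1$ crosses the bond to $a$ once, and every higher bond equally often in both directions. Hence

$$
b_aG^a_{n,a+1}=\prod_{j=a}^{n-1}\frac{b_j}{d_{j+1}},\qquad n>a. \tag{S17}
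$$

For linear rates, $\langle T\rangle_n\le n/\lambda$, so Eq. (4) holds. With $v=1$ on births we have $\bar v_a=0$. Equations (S3) and (S17) give $U^a_n=a/n$ for $n>a$ and zero otherwise, and summing over $a$ gives $U_n=(n-1)/2$. With $v=1$ on all jumps, $U^a_n=-\delta_{na}$. The result for deaths follows by subtraction.

Substitution in the master equation shows that a geometric initial law stays geometric after conditioning, and that its ratio obeys $\dot\varrho=(1-\varrho)(b-d\varrho)$. Small deviations from $\varrho=r$ decay as $e^{-\lambda\tau}$. By Eq. (1), $C_{A,n}(\tau)$ is the derivative of the conditioned average with respect to the initial value of $\ln\varrho$. Thus $C_{A,n}(\tau)=e^{-\lambda\tau}\operatorname{Cov}_\varphi(A,n)$, and Eq. (7) gives Eq. (18). Linearizing the equation for $\varrho$ in $b$ gives the same response independently.

For constant rates, with $v=1$ only on the jump $1\to o$, we have $\bar v_1=1$. Equations (S3) and (S17) then give $U_n=-r^{n-1}\varphi_1/\varphi_n$.
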